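# Renormalization of finite sections: spectra of quasiperiodic tridiagonal operators in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the tridiagonal operator with diagonal $v(x+k\alpha)$, $k\in\mathbb Z$, and let $T_n$ be its $n\times n$ compression. Arveson showed that the spectrum of $T$ can be recovered by counting eigenvalues of $T_n$, which takes about $n$ operations. We show that for an analytic potential $v$ whose values are computable in polynomial time, any prescribed eigenvalue of $T_n$ can be found to $b$ binary digits in time polynomial in $b$ and $\log n$. The bound is uniform in $\alpha$, and nothing is assumed about the Lyapunov exponent.

Two facts are responsible. Off the real axis, the norm of the transfer matrix over an approximate period is nearly independent of $x$. And a stable product of $N$ consecutive values of a $2\times2$ matrix polynomial can be evaluated in time polynomial in $\log N$.

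Consequently the spectrum and the density of states of $T$ can be computed to accuracy $2^{-b}$ in time polynomial in $b$, where the earlier general methods take exponential time. This is Theorem 4.4.

## 1. Introduction

The discretized Hamiltonians studied by Arveson in [1,2] are operators on $\ell^2(\mathbb Z)$ of the form

$$T(x)e_k=e_{k-1}+v(x+k\alpha)e_k+e_{k+1},\tag{1.1}$$

where $v$ is a continuous real function of period 1. We write $\Sigma$ for the union of their spectra. When $\alpha$ is irrational, $\Sigma$ is the spectrum of each $T(x)$. Much is now known about its shape. It is a Cantor set when $v$ is a cosine [3], and for nonconstant analytic $v$ it contains no interval on which the Lyapunov exponent is positive [12]. These theorems do not say where the spectrum lies, and for that one must compute.

The method of [1] uses the unilateral compressions

$$T_n(x)=\begin{pmatrix}v(x+\alpha)&1&&\\1&v(x+2\alpha)&\ddots&\\&\ddots&\ddots&1\\&&1&v(x+n\alpha)\end{pmatrix}.\tag{1.2}$$

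For irrational $\alpha$ their eigenvalue distributions converge to a measure $\mu$ with support $\Sigma$, and a Sturm sequence counts the eigenvalues in an interval in about $n$ operations. Later work supplied algorithms with error control for much larger classes of operators [11,14], and a faster treatment of periodic approximants [20]. To guarantee accuracy $\varepsilon$, these methods must in general run through a matrix whose size is a power of $1/\varepsilon$. Their cost is therefore exponential in the number of digits. The algebraic method of [5] evaluates recurrences of this kind in about $\sqrt n$ operations, which is still exponential.

We will remove the exponential cost. Call $v$ *tractable* if some algorithm, given $b$, produces in time polynomial in $b$ a real trigonometric polynomial with rational coefficients that is uniformly within $2^{-b}$ of $v$. By trigonometric interpolation, every analytic or Gevrey function whose values are computable in polynomial time is tractable. For such potentials the result takes the following form.

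> *The $k$th eigenvalue of $T_n(x)$ can be computed to $b$ digits in time polynomial in $b+\log n$. The distance from a given point to $\Sigma$ can be computed to $b$ digits in time polynomial in $b$. The polynomials do not depend on $\alpha$ or $x$.*

For example, every section of Hofstadter's butterfly at fixed flux can be drawn at magnification $2^b$, at a cost per pixel that is polynomial in $b$. One can also sample the position of the quantum particle after an exponentially long random time (Corollary 4.5).

The algorithm follows the continued fraction of $\alpha$. Renormalization of transfer matrices in this way is an old idea [18]. It was developed rigorously in [4,10], and with computer assistance for the golden mean in [16]. For the piecewise constant Fibonacci potential it closes up exactly and gives the trace map [17]. The closest model for the present result is Hiary's fast algorithm for quadratic exponential sums [15]. We know of no earlier polynomial bound for 1.1, even for the cosine.

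There are two obstacles. First, the transfer matrices may be exponentially large, and one must show that polynomially many digits describe them. This is done in Proposition 3.4. Its proof starts from the Fourier estimate of Bourgain and Goldstein [7]. Related bounds were proved by Goldstein and Schlag [13] for Diophantine $\alpha$ and positive Lyapunov exponent, but we can assume neither. Second, a single partial quotient of $\alpha$ may be exponentially large. This is dealt with in section 2, by a discrete form of adiabatic iteration [6], in the spirit of phase function methods for differential equations [8].

## 2. Slowly varying products

This section does not involve spectral theory. We begin with conventions.

Time means bit operations. Integers and rational numbers, real or complex, are written in binary, and polynomials as full lists of coefficients. The number $b$ of digits demanded is added to the size of the input. Very large or small matrices are stored in the form $2^eX$, with $e$ an integer. We say that $Y$ approximates $X$ with *relative error* $\varepsilon$ if $\|Y-X\|\le\varepsilon\|X\|$. The letter $C$ denotes absolute constants.

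We use the following standard facts. Arithmetic, square roots, exponentials and logarithms can be carried out to $P$ digits in time polynomial in $P$ [9]. The zeros of a polynomial with rational coefficients can be located to a prescribed number of digits in polynomial time [19]. A polynomial can be summed over a range of integers in closed form, using Bernoulli polynomials. Finally, interpolation of $f$ at the $J$ Chebyshev points of an interval of length $\ell$ has error at most

$$C(\ell/4)^J\sup|f^{(J)}|/J!,\tag{2.1}$$

and it magnifies errors in the data by at most a factor $J$. Values at these nodes are obtained from values at nearby rational points.

Given nonzero matrices $M_0,\dots,M_{N-1}$, put $M_{[j,k)}=M_{k-1}\cdots M_j$. We call the sequence *$\gamma$-stable*, $\gamma\geq1$, if

$$\|M_{[k,l)}\|\,\|M_{[j,k)}\|\le\gamma\|M_{[j,l)}\|,\qquad j\le k\le l.$$

Grouping consecutive factors preserves this property. We need two preliminary propositions.

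**Proposition 2.2.** *Suppose that each term of a $\gamma$-stable sequence of length $N$ is perturbed with relative error $\varepsilon$, where $N\gamma^2\varepsilon\le1/4$. Then every partial product is perturbed with relative error at most $2N\gamma^2\varepsilon$, and the new sequence is $8\gamma$-stable.*

*Proof.* Expand the perturbed product. A term containing $r$ errors splits the original product into $2r+1$ pieces, so its norm is at most $(\gamma^2\varepsilon)^r$ times that of the original product. The total relative error is at most $(1+\gamma^2\varepsilon)^N-1\le 2N\gamma^2\varepsilon\le1/2$. The second assertion follows. ∎

**Proposition 2.3.** *Let $F$ be holomorphic on $|t-j_0|\le3\ell$, with $|F(t)/F(j_0)-1|\le1/2$ there. Suppose that its values on $[j_0,j_0+\ell]$ can be computed with relative error $2^{-P}$ in time polynomial in $P$ and the size of the data. Then so can $\prod_{j_0\le j<j_0+\ell}F(j)$, where $\log\ell$ is counted in the size.*

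*Proof.* The function $f=\log(F/F(j_0))$ is bounded by 1 on the disc. By 2.1 and Cauchy's estimate, interpolation at $C(P+\log 2\ell)$ points approximates $f$ on the interval within $2^{-P}/(10\ell)$. Sum the interpolating polynomial in closed form, add $\ell\log F(j_0)$, and exponentiate. ∎

**Theorem 2.4.** *Let $B(t)$ be a $2\times2$ matrix polynomial with complex rational coefficients, and let $N,\gamma,b$ be positive integers such that $B(0),\dots,B(N-1)$ is $\gamma$-stable. Then $B(N-1)\cdots B(0)$ can be computed with relative error $2^{-b}$ in time polynomial in the size of the input.*

*Remark.* Since $N$ and $\gamma$ are written in binary, the time is polynomial in their logarithms. The degree of $B$ is arbitrary.

*Proof of Theorem 2.4.* Call a quantity *moderate* if the logarithm of its size is bounded above by a fixed polynomial in the size of the input. A nonzero value, at an integer in $[0,N]$, of any of the rational functions constructed below is moderate, and so is its reciprocal. We use a working precision $P$. All relative errors will be $2^{-P}$ times a moderate quantity that does not depend on $P$. Thus a polynomially large $P$ will suffice.

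We first find a normal form. Write

$$B=\begin{pmatrix}p&r\\s&w\end{pmatrix},\qquad h(t)=\frac12\left(p(t)+\frac{r(t)w(t-1)}{r(t-1)}\right).$$

We may assume that none of $r$, $h$, $\det B$ vanishes identically. Indeed, Proposition 2.2 allows us to add a small constant to $r$, and then a small multiple of the identity to $B$, and at most three such multiples must be avoided. Define rational functions

$$G=\begin{pmatrix}1&0\\(h-p)/r&h/r\end{pmatrix},\qquad \kappa(t)=1-\frac{r(t+1)\det B(t)}{r(t)h(t)h(t+1)}.$$

Direct multiplication gives

$$B(t)=h(t)\,G(t+1)M(t)G(t)^{-1},\qquad M(t)=\begin{pmatrix}1&1\\\kappa(t)&1\end{pmatrix}.\tag{2.5}$$

Next we partition the range. Let $\Phi$ be the product of the numerators and denominators of the nonzero functions among $r,h,\kappa,1-\kappa$, and let $D=1+\deg\Phi$. Call an interval of integers $[j_0,j_0+\ell)$ *good* if $\Phi$ has no zero within $10^4D\ell$ of $j_0$.

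Locate the zeros of $\Phi$ to within 1. Bisect $[0,N)$ repeatedly, until every piece is either a single point or certified to be good. Only $O(D^2)$ pieces are bisected in each generation, so there are $O(D^2\log 2N)$ pieces in all. By Proposition 2.2 it suffices to compute the product over each piece, and single points present no difficulty.

Fix a good interval. On the disc $|t-j_0|\le8\ell$, each of $h,\kappa,1-\kappa$ is within relative error $1/100$ of its value at $j_0$. The product of the scalars $h(j)$ is therefore given by Proposition 2.3. The matrices $G(j)^{\pm1}$ are moderate, so by 2.5 the sequence $M(j)$ is stable with a moderate constant. It remains to compute its product. Put

$$\kappa_0=\kappa(j_0),\qquad\theta=|\kappa_0|^{1/2},$$

and let $C_0$ be a large absolute constant. If $\ell<C_0P$ we multiply directly. Otherwise there are two cases.

*Case 1: $\theta\ell<C_0P$.* Replace $\kappa$ by a Taylor polynomial of degree $O(P)$ at $j_0$, which changes it by at most $2^{-P}\theta^2$. Cut the interval into $O(P)$ pieces $[j_1,j_1+\ell')$ with either $\ell'=1$ or $\theta\ell'\le1/2$. On a piece of the second kind we have $M_{[j_1,j)}=\sum_{i\ge0}X_i(j)$, where

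$$X_0(j)=\begin{pmatrix}1&j-j_1\\0&1\end{pmatrix},\qquad
X_{i+1}(j)=\sum_{j_1\le k<j}\begin{pmatrix}1&j-k-1\\0&1\end{pmatrix}\begin{pmatrix}0&0\\\kappa(k)&0\end{pmatrix}X_i(k).$$

Conjugating by $\operatorname{diag}(1,\ell')$ and using $|\kappa|\ell'^2\le1/2$, we find $\|X_i(j)\|\le2\ell'/i!$. The product has determinant of modulus at least $1/2$, so its norm is bounded below. Hence the first $P$ terms suffice. Each $X_i$ is a polynomial in $j$, and each summation adds polynomially much to its degree and to the length of its coefficients. These terms can therefore be computed exactly in polynomial time.

*Case 2: $\theta\ell\ge C_0P$.* Here we diagonalize. Write $\Delta\nu(t)=\nu(t+1)-\nu(t)$. For any function $\nu$,

$$M(t)\binom1{\nu(t)}-(1+\nu(t))\binom1{\nu(t+1)}=\binom0{\kappa-\nu^2-(1+\nu)\Delta\nu}.\tag{2.6}$$

Fix one of the two square roots $\omega$ of $\kappa_0$. Using the branch of the square root near $\omega$, define

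$$\nu_0=\sqrt\kappa,\qquad\nu_{i+1}=\sqrt{\kappa-(1+\nu_i)\Delta\nu_i}.$$

Let $\|\cdot\|_i$ be the supremum norm on the disc of radius $8\ell-4i\ell/P$ about $j_0$, for $0\le i\le P$. Cauchy's estimate gives $\|\Delta f\|_{i+1}\le(P/\ell)\|f\|_i$. Moreover

$$\frac P\ell\cdot\frac{1+\theta}\theta\le\frac2{C_0}.$$

By induction, $\nu_i$ is holomorphic on the $i$th disc and $\|\nu_i-\omega\|_i\le\theta/50$. We also have

$$\nu_{i+1}^2-\nu_i^2=-(1+\nu_i)\Delta(\nu_i-\nu_{i-1})-(\nu_i-\nu_{i-1})\Delta\nu_{i-1}.$$

Since $|\nu_{i+1}+\nu_i|\ge\theta$, it follows that $\|\nu_{i+1}-\nu_i\|_{i+1}\le\frac12\|\nu_i-\nu_{i-1}\|_i$. For $\nu=\nu_{P-1}$, the residual in 2.6 equals $\nu_P^2-\nu_{P-1}^2$, and is thus at most $C2^{-P}\theta^2$ on the disc of radius $4\ell$.

Let $\nu^+,\nu^-$ be the functions so obtained from the two choices of $\omega$, and put

$$Y=\begin{pmatrix}1&1\\\nu^+&\nu^-\end{pmatrix},\qquad \Lambda=\operatorname{diag}(1+\nu^+,1+\nu^-).$$

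The matrices $Y^{\pm1}$ are moderate. On the disc of radius $3\ell$, 2.6 gives

$$\|M(t)-Y(t+1)\Lambda(t)Y(t)^{-1}\|\le(\text{moderate})\cdot2^{-P}.\tag{2.7}$$

By Proposition 2.2, the desired product may be replaced with

$$Y(j_0+\ell)\Big(\prod_j\Lambda(j)\Big)Y(j_0)^{-1}.$$

We check that Proposition 2.3 applies to the entries of $\Lambda$. One of the numbers $1\pm\omega$ has modulus at least $\max(1,\theta)$, and the corresponding entry is within relative error $1/50$ of it. Taking determinants in 2.7 shows that $\det\Lambda$ is within relative error $1/10$ of $1-\kappa_0$, whose reciprocal is moderate. So both entries are as nearly constant as required, and both have moderate reciprocals.

Finally, $\nu^\pm(t)$ is computed from $\kappa(t),\dots,\kappa(t+P)$ by a triangular scheme of depth $P$, each stage of which has a moderate Lipschitz constant. This takes polynomial time. ∎

## 3. Determinants

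Throughout this section $v$ is a real trigonometric polynomial of degree at most $d$, where $d\ge1$, and $V=1+\sum|\hat v_k|$. We fix $z$ with $\operatorname{Im}z\ge\eta$, where $0<\eta\le1$, and put

$$D_n(x)=\det(T_n(x)-z),\qquad u_n=\log|D_n|.$$

The transfer matrices are

$$A(x)=\begin{pmatrix}v(x)-z&-1\\1&0\end{pmatrix},\qquad A_n(x)=A(x+n\alpha)\cdots A(x+\alpha).$$

They satisfy $A_{m+n}(x)=A_n(x+m\alpha)A_m(x)$. With $D_0=1$ and $D_{-1}=0$, we have for $n\geq1$

$$A_n(x)=\begin{pmatrix}D_n(x)&-D_{n-1}(x+\alpha)\\D_{n-1}(x)&-D_{n-2}(x+\alpha)\end{pmatrix}.\tag{3.1}$$

For real $x$, all the resolvents involved have norm at most $1/\eta$. The ratio of two adjacent entries of 3.1 is, up to sign, a diagonal entry of such a resolvent. Hence

$$|D_n|\le\|A_n\|\le2\eta^{-2}|D_n|.\tag{3.2}$$

The matrix $T_{m+n}(x)$ differs from $T_m(x)\oplus T_n(x+m\alpha)$ by a matrix of rank two and norm one. The ratio of the corresponding determinants, and its reciprocal, are therefore at most $(1+1/\eta)^2$ in modulus. Thus

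$$|u_{m+n}(x)-u_m(x)-u_n(x+m\alpha)|\le\beta:=\log(4\eta^{-2}).\tag{3.3}$$

It follows that *the transfer matrices of consecutive blocks form a $\gamma$-stable sequence, with $\gamma=\lceil16\eta^{-6}\rceil$*. This is the reason for working off the real axis.

The next estimate is the link between our operators and section 2.

**Proposition 3.4.** *Let $p,q$ be coprime integers with $q\geq1$ and $|\alpha-p/q|\le q^{-2}$. Then for all real $x,x'$,*

$$\|A_q(x)\|\le e^K\|A_q(x')\|,\qquad K=Cd\log^3(2dqV/\eta).$$

*Proof.* Put $\lambda=\log(2dqV/\eta)$. By 3.2 it suffices to show that $u_q$ is within $Cd\lambda^3$ of a constant.

The function $D_N$ is a trigonometric polynomial of degree at most $dN$ with no real zeros. After reflecting zeros in the unit circle, we can write

$$|D_N(x)|=\text{const}\cdot\prod_w|e^{2\pi ix}-w|,$$

with at most $2dN$ factors and all $|w|>1$. Hence $|\hat u_N(k)|\le dN/|k|$ for $k\ne0$.

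Let $U$ be the translation $Uf(x)=f(x+\alpha)$, and put

$$S_N=1+U+\dots+U^{N-1},\qquad E_N=S_N/N.$$

By strong convergence of resolvents, the limit $\phi(x)=\lim_n\big(u_{n+1}(x)-u_n(x+\alpha)\big)$ exists. It equals $-\log|\langle(T_+(x)-z)^{-1}e_1,e_1\rangle|$, where $T_+(x)$ is the compression of $T(x)$ to $\ell^2(\{1,2,\dots\})$. By 3.3, $|S_N\phi-u_N|\le\beta$ for every $N$.

Let $R$ be the power of 2 in $[q,2q)$. We have

$$E_N-E_{2N}=\tfrac12E_N(1-U^N),\qquad S_q(1-U^N)=(1-U^q)S_N.$$

Telescoping over $N=1,2,4,\dots,R/2$ gives

$$S_q=\frac12\sum_NE_N(1-U^q)S_N+\frac qR E_qS_R.$$

Applying this identity to $\phi$, we obtain, uniformly in $x$,

$$u_q=\frac12\sum_NE_N(1-U^q)u_N+\frac qRE_qu_R+O(\beta\lambda).\tag{3.5}$$

Write $\|t\|$ for the distance from $t$ to $\mathbb Z$. We claim that for $k\ne0$, the $k$th Fourier coefficient of each displayed term on the right is at most

$$\frac{Cd}q\min\big(q,\|k\alpha\|^{-1}\big).$$

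Indeed, the multiplier of $E_N$ is at most $\min(1,(2N\|k\alpha\|)^{-1})$, and that of $1-U^q$ is at most $2\pi|k|/q$. This proves the claim for the terms in the sum. The multiplier of $E_q$ is at most $\min(1,\pi|k|/(2q^2\|k\alpha\|))$. So the coefficient of the last term is at most $Cd/(q\|k\alpha\|)$, and also at most $dq/|k|$. The first bound suffices for $|k|\le q/2$, because then $\|k\alpha\|\ge1/(2q)$. The two together suffice for $|k|>q/2$.

For any $q$ consecutive integers $k$, the points $k\alpha$ lie within $1/q$ of distinct points of a translate of $q^{-1}\mathbb Z/\mathbb Z$. The sum of $\min(q,\|k\alpha\|^{-1})$ over these $k$ is therefore at most $Cq\log2q$.

Let $\mathcal P$ be convolution with the Poisson kernel whose multiplier is $\rho^{|k|}$, where $\rho=e^{-1/q}$. Apply $\mathcal P$ to 3.5 and sum the Fourier series absolutely. We obtain a constant $c$ with

$$|\mathcal Pu_q-c|\le K_1:=Cd\lambda^2.\tag{3.6}$$

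It remains to remove the smoothing. For $|\zeta|=1<|w|$,

$$|\rho\zeta-w|^2-\rho|\zeta-w|^2=(1-\rho)(|w|^2-\rho)\ge0.$$

The factorization of $|D_q|$ now gives $u_q\le\mathcal Pu_q+d\le c+K_1+d$. This is the required upper bound.

For the lower bound, fix $x$. The Poisson kernel assigns a mass bounded below to $[x-1/q,x+1/q]$. By 3.6 and the upper bound, this interval contains a point $x_1$ with $u_q(x_1)\ge c-CK_1$. Put $f(\zeta)=D_q(x_1+\zeta/q)$. Bernstein's bound

$$|D_q(y+iy')|\le e^{2\pi dq|y'|}\max_{\mathbb R}|D_q|$$

gives $\log|f|\le c+CK_1$ for $|\zeta|\le8$. By Jensen's formula, $f$ has at most $CK_1$ zeros in $|\zeta|<4$. Divide by their Blaschke product for that disc. By Harnack's inequality, the quotient has modulus at least $e^{c-CK_1}$ on $|\zeta|\le1$.

If $|y'|\le\eta':=\eta/(20dV)$, then $|v(y+iy')-v(y)|<\eta$ for all real $y$, so $D_q(y+iy')\ne0$. Each Blaschke factor thus has modulus at least $\eta'/5$ on $[-1,1]$. We conclude that

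$$u_q(x)\ge c-CK_1\log(5/\eta')\ge c-Cd\lambda^3.\qquad∎$$

**Theorem 3.7.** *Given a real trigonometric polynomial $v$ with rational coefficients, rational numbers $\alpha,x$, a complex rational $z$ with $\operatorname{Im}z>0$, and integers $n,b$, one can compute $\det(T_n(x)-z)$ with relative error $2^{-b}$ in time polynomial in the size of the input.*

*Proof.* Take $\eta=\min(1,\operatorname{Im}z)$. By 3.1 and 3.2 it suffices to compute $A_n(x)$.

We may assume $0\le\alpha<1$. Let $p_m/q_m$, $0\le m\le M$, be the convergents of $\alpha$. Put $Q=q_M$, $q_{-1}=0$ and $\delta_m=q_m\alpha-p_m$. Then $M\le C\log2Q$ and $\delta_M=0$. For $m<M$ we have $|\delta_m|\le1/q_{m+1}$ and $q_{m+1}=aq_m+q_{m-1}$, where $a=a_{m+1}$ is a partial quotient. Consequently

$$A_{q_{m+1}}(y)=A_{q_{m-1}}(y+a\delta_m)\,A_{q_m}(y+(a-1)\delta_m)\cdots A_{q_m}(y+\delta_m)A_{q_m}(y).\tag{3.8}$$

Define nested intervals

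$$I_m=[x-R_m,x+R_m],\qquad R_m=\sum_{l=m}^M\frac1{q_l}\le\frac4{q_m}.$$

Since $|a\delta_m|\le1/q_m$, all the arguments in 3.8 lie in $I_m$ when $y\in I_{m+1}$.

Let $P$ be a working precision and let $J=C(P+d)$. A *model* at level $m$ is an integer $e_m$ together with a matrix polynomial $B_m$ of degree less than $J$, with coefficients of length $O(J)$, such that $2^{e_m}B_m(s)$ approximates $A_{q_m}(x+R_ms)$ with relative error $\varepsilon_m$ for all $s\in[-1,1]$. We construct models inductively, with $2^{-P}\le\varepsilon_0\le\varepsilon_1\le\cdots$. Let $K$ be the constant of Proposition 3.4 for $q=Q$. It also serves for every $q_m$.

Suppose that $A_{q_m}$ is known at the $J$ Chebyshev points of $I_m$, with relative error $\varepsilon\ge2^{-P}$. Its entries are trigonometric polynomials of degree at most $dq_m$. By Bernstein's inequality, its $J$th derivative with respect to $s$ is at most $(8\pi d)^J\max\|A_{q_m}\|$. By 2.1, interpolation and rounding of the coefficients therefore give an approximation with error at most $CJ\varepsilon\max\|A_{q_m}\|$. By Proposition 3.4, this is a model with relative error $CJe^K\varepsilon$.

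At level 0 we evaluate $A_1$ directly. To pass to level $m+1$, let $y$ be a node of $I_{m+1}$ and substitute the earlier models into 3.8. Apart from powers of 2, the $a$ factors coming from level $m$ are the values at $t=0,\dots,a-1$ of the matrix polynomial

$$B_m\big((y-x+t\delta_m)/R_m\big).$$

By Proposition 2.2 they form an $8\gamma$-stable sequence, so Theorem 2.4 computes their product in polynomial time. Proposition 2.2 also shows that we obtain $A_{q_{m+1}}(y)$ with relative error at most $CQ\gamma^4\varepsilon_m$. We may therefore take

$$\varepsilon_m=2^{-P}\big(CJe^KQ\gamma^4\big)^{m+1}.$$

Finally, expand $n$ greedily as $n=\sum_mn_mq_m$, so that $n_mq_m<q_{m+1}$ for $m<M$. Then $|n_m\delta_m|\le1/q_m$ for every $m$. Taking the largest $m$ first expresses $A_n(x)$ as a product of $M+1$ groups. The group at level $m$ consists of the factors

$$A_{q_m}\Big(x+\sum_{l>m}n_l\delta_l+t\delta_m\Big),\qquad 0\le t<n_m,$$

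whose arguments lie in $I_m$. Applying Theorem 2.4 to each group gives $A_n(x)$ with relative error at most $Cn(M+1)\gamma^4\varepsilon_M$.

The quantities $M$, $K$ and $\log\gamma$ are polynomial in the size of the input. So a polynomially large $P$ makes this error as small as required, and also ensures the smallness hypothesis in each use of Proposition 2.2. The bounds on the degree and coefficients of the models are the same at every level, so the total time is polynomial. ∎

## 4. Applications

For a Hermitian matrix $X$, let $N(X,E)$ be the number of its eigenvalues in $(-\infty,E]$. Define the density of states $\mu$ and its distribution function $\mathcal N$ by

$$\int f\,d\mu=\int_0^1\langle f(T(x))e_0,e_0\rangle\,dx,\qquad\mathcal N(E)=\mu(-\infty,E].$$

For irrational $\alpha$ this is the spectral distribution of [1]. We first replace the Sturm sequence by Theorem 3.7.

**Proposition 4.1.** *For $v,\alpha,x,n,b$ as in Theorem 3.7 and rational $E$, one can compute in polynomial time an integer lying between $N(T_n(x),E-2^{-b})$ and $N(T_n(x),E+2^{-b})$.*

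*Proof.* Let $\lambda_j$ be the eigenvalues, and put $g(z)=\sum_j(\lambda_j-z)^{-1}$. For small $h$,

$$\frac{\det(T_n-z-h)}{\det(T_n-z)}=1-hg(z)+O\big((nh/\operatorname{Im}z)^2\big).$$

So Theorem 3.7 computes $g(z)$ to any polynomial number of digits. With $\eta=2^{-b}/(2n)$, consider

$$\sum_j\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_j}\eta\Big)=\frac n2-\frac1\pi\int_\eta^\infty\operatorname{Re}g(E+iy)\,dy.\tag{4.2}$$

Up to an error of at most $1/(2\pi)$, the left side lies between the two counts. It therefore suffices to compute the integral to within $1/4$ and round.

The part of the integral beyond $Y$ is at most $n(|E|+\|T_n\|)/Y$. So only polynomially many dyadic intervals $[y_0,2y_0]$ matter. The function $y\mapsto g(E+iy)$ is holomorphic in the right half plane and bounded there by $n/\operatorname{Re}y$. By 2.1, interpolation on each dyadic interval converges geometrically, and polynomially many values suffice. ∎

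The next proposition says how large $n$ must be. Its constants do not depend on $\alpha$, which may be rational.

**Proposition 4.3.** *Let $v$ have Lipschitz constant at most $L$, where $L\ge1$.*

*(a) Let $\ell\geq2$ be a power of 2, let $Q=\ell^2$, and let $p$ be an odd integer with $|\alpha-p/Q|\le2/Q$. Let $X$ be the matrix $T_Q(0)$ formed with frequency $p/Q$. Then*

$$\mathcal N(E-3L/\ell)-3/\ell\le N(X,E)/Q\le\mathcal N(E+3L/\ell)+3/\ell.$$

*(b) If $E\in\Sigma$ and $0<\varepsilon\le1$, then $\mu(E-\varepsilon,E+\varepsilon)\ge\varepsilon^2/(200L)$.*

*Proof.* Inserting or deleting a symmetric pair of off-diagonal entries changes $N(\cdot,E)$ by at most 1. Put

$$\mathcal N_\ell(E)=\frac1\ell\int_0^1N(T_\ell(x),E)\,dx.$$

Cutting into blocks gives $|\mathcal N_{k\ell}-\mathcal N_\ell|\le1/\ell$. Comparison of moments shows that $\mathcal N_{k\ell}\to\mathcal N$ weakly as $k\to\infty$. Hence $|\mathcal N-\mathcal N_\ell|\le1/\ell$.

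Now close $X$ into a cycle and cut the cycle into $\ell$ blocks of length $\ell$. This changes the count by at most $\ell+1$. Average over the $Q$ positions of the first cut. Since $p$ is odd, the initial phases of the blocks run uniformly through the points $j/Q$. The block with phase $j/Q$ is within $3L/\ell$ in norm of the matrix $T_\ell(x)$ with frequency $\alpha$, for every $x\in[j/Q,(j+1)/Q]$. This proves (a).

For (b), choose $x$ and a unit vector $\xi$ with $\|(T(x)-E)\xi\|\le\varepsilon/8$. Put $\ell=\lceil32/\varepsilon\rceil$ and $\chi_a(k)=\max(0,1-|k-a|/\ell)$ for $a\in\mathbb Z$. The sum $\sum_a\chi_a(k)^2$ is independent of $k$ and at least $\ell/2$, while

$$\sum_a\|[T(x),\chi_a]\xi\|^2\le8/\ell.$$

Hence some $\chi_a\xi$, after normalization, is a unit vector $\xi'$ supported on fewer than $2\ell$ sites, with $\|(T(x)-E)\xi'\|\le\varepsilon/4$.

For $|x'-x|\le\varepsilon/(4L)$ we then have $\|(T(x')-E)\xi'\|\le\varepsilon/2$. The spectral projection of $T(x')$ for $(E-\varepsilon,E+\varepsilon)$ therefore has trace at least $3/4$ over these sites. Integrating in $x'$ gives

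$$2\ell\,\mu(E-\varepsilon,E+\varepsilon)\ge\frac{3\varepsilon}{8L},$$

and (b) follows. ∎

We can now state the main result. Real parameters are supplied through their binary expansions, of which the algorithm reads as many digits as it needs. The energy $E$ is restricted to a fixed bounded interval containing $\Sigma$, and $\alpha,x\in[0,1]$.

**Theorem 4.4.** *Let $v$ be tractable. There are an algorithm and a polynomial $\Pi$, depending only on $v$, that do the following for all $\alpha$ and $x$.*

1. *Given $1\le k\le n$ and $b$, compute the $k$th eigenvalue of $T_n(x)$ to within $2^{-b}$, in time $\Pi(b+\log n)$.*
2. *Given $E$ and $b$, compute in time $\Pi(b)$ a number $H(E)$ such that*
$$\mathcal N(E-2^{-b})-2^{-b}\le H(E)\le\mathcal N(E+2^{-b})+2^{-b}.$$
3. *Given $E$ and $b$, compute $\operatorname{dist}(E,\Sigma)$ to within $2^{-b}$, in time $\Pi(b)$.*

*If $v$ is a trigonometric polynomial, it may be included in the input, and the time is then polynomial in its size as well.*

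*Proof.* A uniform change of $\varepsilon$ in $v$ moves the eigenvalues of $T_n$, the set $\Sigma$, and the graph of $\mathcal N$ horizontally by at most $\varepsilon$. We may therefore replace $v$ by a rational trigonometric polynomial of polynomial size. Its Lipschitz constant $L$ has polynomially many digits.

For (1), round $\alpha$ and $x$ to $b+\log_2(nL)+C$ digits. This changes $T_n(x)$ by a small fraction of $2^{-b}$. Then bisect in $E$, using Proposition 4.1 with a slightly larger $b$.

For (2), apply Proposition 4.1 to the matrix $X$ of Proposition 4.3(a), with $\ell$ of order $L2^b$. Here $\log Q$ is polynomial in $b$.

For (3), put $\varepsilon=2^{-b-4}$ and $\delta=\varepsilon^2/(1000L)$. Use (2) for the trigonometric polynomial, with tolerance $\delta$. If $\operatorname{dist}(E,\Sigma)>r+\delta$, then

$$H(E+r)-H(E-r)\le2\delta.$$

If $\operatorname{dist}(E,\Sigma)\le r-\varepsilon-\delta$, then Proposition 4.3(b) gives

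$$H(E+r)-H(E-r)\ge3\delta.$$

Bisection in $r$ now determines the distance to within $4\varepsilon$. ∎

The same computation applies to the dynamics. For an integer $t\geq1$, let

$$p_t(k)=\frac2t\int_0^\infty e^{-2s/t}\,|\langle e^{-isT(x)}e_0,e_k\rangle|^2\,ds.$$

This is the distribution of the position of the particle at an exponentially distributed time with mean $t/2$.

**Corollary 4.5.** *For tractable $v$, a randomized algorithm can sample from $p_t$, with error at most $2^{-b}$ in total variation, in time polynomial in $b+\log t$. The bound is uniform in $\alpha$ and $x$.*

*Proof.* Times $s>Ctb$ have negligible probability. For smaller times, the Dyson series in the off-diagonal part shows that we may replace $T(x)$ by its compression $X$ to $[-n,n]$, with $n=C'tb$. We then round $v,\alpha,x$ as before.

Put $\eta=1/t$ and $\psi_E=(X-E-i\eta)^{-1}e_0$. By Plancherel's theorem, the distribution to be sampled is the $k$-marginal of the probability density

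$$\frac\eta\pi|\psi_E(k)|^2$$

on $\mathbb R\times\mathbb Z$. By Cramer's rule and Theorem 3.7, each entry of the resolvent of $X$ is computable in polynomial time.

The $E$-marginal has density $\pi^{-1}\operatorname{Im}\psi_E(0)$. Its distribution function is given by the right side of 4.2, with $n$ replaced by 1 and $g(z)$ by $\langle(X-z)^{-1}e_0,e_0\rangle$. So it is computable by the same quadrature. For fixed $E$ and $k\geq1$, summation by parts gives

$$\eta\sum_{j\ge k}|\psi_E(j)|^2=\operatorname{Im}\big(\psi_E(k-1)\overline{\psi_E(k)}\big),$$

and similarly for negative $k$. Thus the conditional distribution function of $k$ is computable too. We sample first $E$ and then $k$, inverting these functions by bisection.

Changing $E$ by $h$ changes $\psi_E$ with relative error at most $|h|/\eta$, and the range $|E|>\|X\|+C2^b$ has negligible probability. So $E$ may be confined to a grid whose points have polynomially many digits. An error in a distribution function affects the outcome only if the random number lies that close to one of its values on the grid. Polynomially many digits make this event negligible. ∎

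*Remarks.* Some regularity beyond finite smoothness is necessary in Theorem 4.4. Suppose that a deterministic algorithm has evaluated $v$ at $m$ points and found only zeros. There is a nonnegative $v$ in the unit ball of $C^r$ that vanishes at these points and has $\int v\ge c_rm^{-r-1}$. Testing on long constant vectors and averaging in $x$ gives $\max\Sigma\ge2+\int v$, whereas $\max\Sigma=2$ for $v=0$. So on that ball, accuracy $2^{-b}$ requires at least a constant times $2^{b/(r+1)}$ evaluations.

The horizontal tolerance in (2) can be dropped whenever a Hölder bound for $\mathcal N$ is known, by increasing $b$ by a constant factor. Without such a bound we make no claim about computing $\mathcal N(E)$ itself. Nor does the algorithm decide whether a given point belongs to $\Sigma$, or whether a given gap is exactly closed.

We have not tried to minimize the degree of $\Pi$, and we have not implemented the algorithm. The theorem concerns the rate at which the cost grows. Its proof uses the single frequency in an essential way: in Theorem 3.7, the interval $I_m$ shrinks at the same rate as the degree of $A_{q_m}$ grows. We do not know whether a polynomial bound holds for two frequencies.
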